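\documentclass[a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Higgs inflation in the MSSM with a TeV-scale $\mu$ term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Higgs doublets of the MSSM can drive large field inflation in supergravity with the renormalizable MSSM superpotential, no stabilizer field, and a $\mu$ term and soft masses at the TeV scale.
The K\"ahler potential has an approximate shift symmetry whose orbit ends at a finite value of $H_uH_d$.
The ordinary kinetic terms then raise the potential by a factor $e^K\sim10^{18}$ without spoiling its flatness.
In the limit of strong stabilization we obtain the potential in closed form, including supersymmetry breaking, and show that it rises monotonically from the vacuum to a plateau.
All other scalars are stable during inflation, and gauge and Yukawa loops do not change the spectral index at leading order.
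A simple example gives $n_{\rm s}\simeq0.971$ and $r\simeq0.014$.
\end{abstract}

\maketitle

\section{Introduction}

In Higgs inflation~\cite{BS}, the field that breaks the electroweak symmetry also generates the primordial perturbations.
If supersymmetry (SUSY) protects the electroweak scale, one would like this economy to survive in the Minimal Supersymmetric Standard Model (MSSM).
There are two obstacles.
Along the $D$-flat Higgs direction the potential is set by the $\mu$ term and the soft masses, which lie ten orders of magnitude below the Hubble scale of large field inflation.
Moreover, the supergravity version of the non-minimal coupling makes this potential negative~\cite{EJ,BE}.

Existing models therefore give up part of the low-scale MSSM.
One can add a singlet that acts as a stabilizer~\cite{EJ,BE,FKLMV,NT}, pass to a grand unified theory~\cite{EHX}, or use a flat direction containing squarks and sleptons~\cite{Tav}.
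One can add higher powers of $H_uH_d$ to the superpotential, obtaining an inflection point~\cite{CM} or a plateau~\cite{CGLM}.
One can also raise $\mu$ and the soft masses to $10^{13}$~GeV~\cite{IMV}.

The work closest to ours is that of Terada~\cite{Terada,Thesis}.
He kept the MSSM superpotential and applied the single-superfield method of Ref.~\cite{KT}, with a shift symmetry acting on a holomorphic function $J(H_uH_d)$.
For $J=(\kappa H_uH_d)^n$ he obtained positive potentials with fractional powers.
The canonical terms in the K\"ahler potential had to be negligible, however, and this required $\mu$ at or above the inflationary scale.
The soft terms, the radiative corrections and the dynamics of the SUSY breaking sector were left as open problems, and Ref.~\cite{Terada} turned to heavy Higgs-like fields without large Yukawa couplings.

In this paper we solve these problems for the MSSM Higgs fields themselves.
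We let $J$ diverge at a finite value $H_uH_d=X_0$ and keep the kinetic terms.
Their contribution to $K$ tends to the constant $2X_0$, so it enhances the potential without causing an $\eta$ problem.
For $\mu=1$~TeV, the observed amplitude corresponds to $X_0\simeq21$ in reduced Planck units.

Several ingredients are known.
The shape of the plateau is that of pole inflation~\cite{pole,Tpole}, and our argument for its radiative stability follows Ref.~\cite{KL}.
A potential that falls steeply after inflation was used to separate the inflationary and SUSY breaking scales in models of moduli~\cite{moduli}.
What is new is that the Higgs kinetic terms provide this separation, so that the ordinary $\mu$ term drives inflation, and that the resulting trajectory is stable with all the MSSM fields and couplings present.

\section{Large field inflation with the MSSM Higgs fields}

\subsection{The model}

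We set the reduced Planck mass to one.
Let $\mathcal H=(H_u,H_d)$ be the $2\times2$ matrix formed by the doublets, and define
\begin{align}
X=\det\mathcal H=H_uH_d,\qquad
\mathcal D=\sqrt{\det(1+2a\mathcal H^\dagger\mathcal H)}=\sqrt{1+2a\left(|H_u|^2+|H_d|^2\right)+4a^2|X|^2},
\end{align}
where $a>0$.
The Higgs K\"ahler potential is
\begin{align}
K_H=\frac{\mathcal D-1}{a}+k(s),\qquad k(s)=cs+\frac12s^2-\frac\zeta4s^4,\qquad s=J(X)+\bar J(\bar X),\label{KH}
\end{align}
with
\begin{align}
J(X)=i\ell\int_0^X\frac{dx}{(X_0-x)^{1+p}},\qquad \ell>0,\quad X_0>0,\quad p\geq0 .\label{J}
\end{align}
The function $J$ is a logarithm for $p=0$ and has a simple pole for $p=1$.

For $a\to0$, the first term of $K_H$ becomes $|H_u|^2+|H_d|^2$, and Eq.~\eqref{KH} reduces to the K\"ahler potential of Ref.~\cite{Terada}.
The parameter $a$ will drop out of the inflaton potential.
Its purpose is to keep the gauge boson masses below the Planck scale.
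The first term has a positive definite metric everywhere, because $\ln\mathcal D$ is a K\"ahler potential of a Grassmannian and exponentiation preserves positivity.
The second term adds a non-negative metric in the region $3\zeta s^2\leq1$ that we use.

The complete model is
\begin{align}
K&=K_H+\left(\mathcal De^{K_H}\right)^{1/2}\sum_i|Q_i|^2+|S|^2-\frac{\zeta_S}{4}|S|^4,\label{K}\\
W&=\mu H_uH_d+W_{\rm Yukawa}+m_0\left(1+\sqrt3S\right).\label{W}
\end{align}
Here $Q_i$ are the quarks and leptons, and their flavor-universal metric prevents their masses from growing with $e^{K/2}$.
The field $S$ is a strongly stabilized Polonyi field~\cite{Polonyi}, and $m_0$ is the present gravitino mass.
We take $\mu$ and $m_0$ real and write $\beta=m_0/\mu$.
Inflation does not rely on $S$: for $\beta=0$ we delete it, and only the MSSM fields remain.

Near the origin, $K_H=|H_u|^2+|H_d|^2+(cJ'(0)X+{\rm h.c.})+\mathcal O(\mathcal H^4)$.
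The low energy theory is thus the MSSM with universal scalar mass $m_0$ and a Giudice--Masiero term, whose coefficient has modulus $|c|\ell X_0^{-1-p}$.
Gaugino masses can come from $S$-dependent gauge kinetic functions, which do not affect the $D$-flat potential.

\subsection{Inflaton potential}

With $Q_i=0$, both $K$ and $W$ are invariant under ${\rm SU(2)}_L\times{\rm SU(2)}_R$.
The configurations $\mathcal H=\sqrt X\,\mathbf 1$ are fixed by the diagonal subgroup.
The other Higgs components and the electroweak $D$-terms belong to triplets of this subgroup.
The $D$-terms therefore vanish, and the truncation to $X$ is consistent.
On these configurations,
\begin{align}
\mathcal D=1+2a|X|,\qquad K_H=2|X|+k(s).
\end{align}

We first set $s=S=0$.
This is the limit of large $\zeta$ and $\zeta_S$, which is justified in Sec.~\ref{stab}.
The trajectory is the real interval $0\leq X<X_0$.
We use the coordinate $\Phi=J(X)$ and the abbreviations
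\begin{align}
\delta=X_0-X,\qquad q=\frac{\delta^{1+p}}{\ell},\qquad Y=X+\beta,\qquad\theta=\frac{2X}{2X+q^2}.
\end{align}
Since $dX/d\Phi=-iq$, we have
\begin{align}
K_\Phi=c-iq,\qquad K_{\Phi\bar\Phi}=1+\frac{q^2}{2X}=\frac1\theta,\qquad D_\Phi W=\mu\left[cY-iq(1+Y)\right].
\end{align}
We substitute these into $V=e^K(\theta|D_\Phi W|^2+3m_0^2-3|W|^2)$ and use $\theta q^2=2X(1-\theta)$.
The result is
\begin{align}
V=\mu^2e^{2X}\left[\theta u_1+(1-\theta)u_0\right],\label{V}
\end{align}
where
\begin{align}
u_1&=(c^2-3)Y^2+3\beta^2,\\
u_0&=2X(1+Y)^2-3Y^2+3\beta^2=X\left[2(1-\beta+\beta^2)+(1+4\beta)X+2X^2\right].\label{u0}
\end{align}
Neither the kinetic terms nor the soft terms have been neglected.
The weight $\theta$ increases from 0 at the origin to 1 at $X_0$.
The latter point is at infinite distance, so $V$ has a plateau of height $V_0=\mu^2e^{2X_0}u_1(X_0)$.

We now show that \emph{$V$ is positive and strictly increasing on $0<X<X_0$, for every $\mu\neq0$ and every $\beta\geq0$, provided that}
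\begin{align}
X_0\geq4+p,\qquad(c^2-3)\,\ell^2\geq\left(p+\tfrac12\right)^{1+2p}.\label{cond}
\end{align}
Under these assumptions $u_0$, $u_1$ and $u_1'$ are positive, and Eq.~\eqref{u0} gives $u_0'\geq u_0/X$.
Also,
\begin{align}
\theta'=\theta(1-\theta)\left(\frac1X+\frac{2(1+p)}{\delta}\right).\label{thetap}
\end{align}
Differentiate Eq.~\eqref{V} and drop the positive terms $\theta u_1'$ and $\theta'u_1$.
The term $(1-\theta)u_0'$ dominates the $1/X$ part of $-\theta'u_0$.
Using $\theta\leq1$ in the remaining negative term, we obtain
\begin{align}
\frac{V'}{2\mu^2e^{2X}}>\theta u_1+(1-\theta)u_0\left(1-\frac{1+p}{\delta}\right)
=\theta\left[u_1-\frac{u_0}{2X}\,\frac{\delta^{1+2p}(1+p-\delta)}{\ell^2}\right].
\end{align}
The bracket is positive for $\delta\geq1+p$.
For $\delta<1+p$ we have $Y\geq X>3$, and hence $u_0/(2X)\leq(1+Y)^2<2Y^2$.
The maximum of $\delta^{1+2p}(1+p-\delta)$ is $\frac12(p+\frac12)^{1+2p}$, attained at $\delta=p+\frac12$.
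Since $u_1\geq(c^2-3)Y^2$, the bracket is again positive by Eq.~\eqref{cond}.
This proves the claim, so there is no barrier or false vacuum on the trajectory.

\subsection{Stability}\label{stab}

We begin with $s$ and $S$.
Write $\Phi=J(X_0-\delta)+s/2$, so that $\delta$ labels ${\rm Im}\,\Phi$ also away from the real axis, and let $\nu=\delta^p$.
Inverting Eq.~\eqref{J} gives
\begin{align}
X_0-X=\delta\left(1-\frac{ips\nu}{2\ell}\right)^{-1/p},\qquad
\frac{dX}{d\Phi}=-\frac{i\delta\nu}{\ell}\left(1-\frac{ips\nu}{2\ell}\right)^{-1-1/p},\label{inv}
\end{align}
with the limit understood for $p=0$.
Thus the potential is analytic in $(\delta,\nu,s,S,\bar S)$, including at $\delta=0$, where it does not depend on $\nu$.

Put $s=t/\zeta$ and $S=t_S/\zeta_S$.
The stationarity conditions are then analytic in $1/\zeta$ and $1/\zeta_S$.
At $1/\zeta=1/\zeta_S=0$ they read
\begin{align}
V_s+6|F^\Phi|^2t=0,\qquad V_{\bar S}+3m_0^2e^Kt_S=0 .
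\end{align}
All coefficients are evaluated at $s=S=0$, where $|F^\Phi|^2=e^K\theta^2|D_\Phi W|^2>0$ and
\begin{align}
V_s=cV+c\,\theta\mu^2e^{2X}\left[2Y^2+q^2(1+Y)\left(1+\frac{(1+p)Y}{\delta}\right)+\frac{\beta Yq^2}{X}\right].\label{Vs}
\end{align}
These linear equations are non-degenerate.
For any fixed $X_1>0$, the implicit function theorem therefore gives a valley over the compact range $0\leq\delta\leq X_0-X_1$ when $\zeta$ and $\zeta_S$ are large enough.
The transverse masses are, to leading order,
\begin{align}
m_s^2=12\zeta\theta|F^\Phi|^2,\qquad m_S^2=3\zeta_Sm_0^2e^K,\label{ms}
\end{align}
and the potential along the valley is
\begin{align}
V_{\rm valley}=V-\frac{V_s^2}{12\zeta|F^\Phi|^2}-\frac{|V_S|^2}{3\zeta_Sm_0^2e^K}+\dots\label{valley}
\end{align}

The corrections cannot overwhelm the small slope of the plateau.
Indeed, $V_{\rm valley}$ equals a constant minus $\delta f(\delta,\nu,1/\zeta,1/\zeta_S)$ with $f$ analytic.
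Its derivative with respect to $\delta$ is $-(f+\delta f_\delta+p\nu f_\nu)$, which converges uniformly to $-V'$.
Since $V'$ has a positive lower bound on $[X_1,X_0]$, the valley is monotonic for large $\zeta$ and $\zeta_S$.

Next we consider the other Higgs components.
Write $\mathcal H=\sqrt X\exp(\xi^A\sigma^A)$ and $\tau^A=\xi^A+\bar\xi^A$.
The imaginary parts of $\xi^A$ are eaten by the gauge bosons.
The superpotential does not depend on $\xi^A$ at $Q_i=0$, and $|H_u|^2+|H_d|^2=|X|(2+\tau^2)$ to second order.
Hence $K$ changes by $P\tau^2$, where
\begin{align}
P=\frac{|X|}{1+2a|X|}<\frac1{2a}.
\end{align}
The masses of the gauge bosons and of the quarks and leptons are
\begin{align}
M_V^2=g_V^2P,\qquad M_f^2=y_f^2P,\label{M}
\end{align}
with $g_W^2=g^2$ and $g_Z^2=g^2+g'^2$.
They stay below the Planck scale for $a\gg1$.

Let $G=K+\ln|W|^2$.
Inverting the metric in the $(X,\xi^A)$ space gives, to second order in $\tau$,
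\begin{align}
G^{i\bar j}G_iG_{\bar j}=2P\tau^2+\frac{|G_X-P_X\tau^2|^2}{K_{X\bar X}+\left(P_{X\bar X}-2|P_X|^2/P\right)\tau^2},
\end{align}
where $G_X$ and $K_{X\bar X}$ on the right are taken at $\xi=0$.
With $m_{3/2}=e^{G/2}$ and $F^X=m_{3/2}G_{\bar X}/K_{X\bar X}$, define
\begin{align}
\mathcal B=F^X\partial_X\ln P-m_{3/2}=\frac{F^X}{2X\mathcal D}-m_{3/2},\qquad
\mathcal R=-|F^X|^2\partial_X\partial_{\bar X}\ln P=\frac{a|F^X|^2}{2|X|\mathcal D^2}.
\end{align}
The $F$-term potential then changes by $P\tau^2(V+m_{3/2}^2+|\mathcal B|^2+\mathcal R)$.
The canonical fields are $\sqrt P\,\tau^A$, and the $D$-terms give them the masses of their vector partners.
Therefore
\begin{align}
m_\tau^2=M_{W,Z}^2+2\left(V+m_{3/2}^2+|\mathcal B|^2+\mathcal R\right).\label{mtau}
\end{align}
Every term is non-negative, so the $D$-flat direction is a minimum at fixed $X$ along the whole trajectory.

The sfermions need a separate check, because $M_f$ is below the Hubble scale $H_{\rm inf}$ for the first generation and vanishes for the neutrinos.
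For fields with common metric $Z$ and superpotential mass $M(X)$, the soft mass squared is $V+m_{3/2}^2-|F^X|^2\partial_X\partial_{\bar X}\ln Z$, and the $B$ parameter is $F^X\partial_X\ln(e^KM/Z^2)-m_{3/2}$~\cite{BIM}.
Here $Z^2=\mathcal De^{K_H}$ and $M=y_f\sqrt X$, so the $B$ parameter equals $\mathcal B$.
The mass eigenvalues satisfy
\begin{align}
M_f^2+\tilde m^2\pm|\mathcal B|M_f\geq\tilde m^2-\frac{|\mathcal B|^2}{4},\qquad
\tilde m^2=V+m_{3/2}^2-\frac{|F|^2+\mathcal R}{2},\label{sferm}
\end{align}
where $|F|^2=K_{X\bar X}|F^X|^2\leq V+3m_{3/2}^2$.

Take $c^2\geq9$, $a\geq1$ and $X\geq c^2/2$.
Then both $u_0$ and $u_1$ are at least $6Y^2$, so $m_{3/2}^2\leq V/6$ and $|F|^2\leq3V/2$.
We also have $K_{X\bar X}\geq1/(2X)$ and $\mathcal D\geq1+9a$.
It follows that
\begin{align}
\mathcal R\leq\frac{|F|^2}{100},\qquad|\mathcal B|\leq m_{3/2}+\frac{|F|}{30}<0.45\sqrt V,\qquad
\tilde m^2\geq\frac{V-m_{3/2}^2-\mathcal R}{2}>0.40\,V .
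\end{align}
\emph{Every squark and slepton thus has a mass squared above $V/3\simeq H_{\rm inf}^2$, whatever its Yukawa coupling.}
For the parameters used below, the range $X\geq c^2/2$ includes the whole inflationary stage.

\subsection{Predictions}

Near the plateau, Eq.~\eqref{V} gives
\begin{align}
\ln V=\ln V_0-A\delta+\mathcal O(\delta^2),\qquad A=2+\frac{u_1'(X_0)}{u_1(X_0)},\qquad2<A\leq2+\frac2{X_0}.\label{A}
\end{align}
For $X_0\simeq20$, the soft terms change $A$ by at most 5\% over the entire range $0\leq\beta<\infty$.

The canonical inflaton satisfies $d\chi\simeq\sqrt2\,dX/q$.
Hence $\epsilon\simeq A^2q^2/4$ and $\partial_\chi^2\ln V\simeq-(1+p)Aq^2/(2\delta)$, and the $e$-folding number is
\begin{align}
N\simeq\int_{\delta_*}\frac{2\,d\delta}{Aq^2}\simeq\frac{2\ell^2}{(1+2p)A\,\delta_*^{1+2p}} .
\end{align}
For $\ell\sim1$, the omitted terms shift $N$ by about one or less.
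From $r=16\epsilon$ and $n_{\rm s}=1-2\epsilon+2\partial_\chi^2\ln V$ we find
\begin{align}
n_{\rm s}\simeq1-\frac{2(1+p)}{(1+2p)N}-\frac r8,\qquad
r\simeq\frac{8A}{(1+2p)N}\left(\frac{2\ell^2}{(1+2p)AN}\right)^{1/(1+2p)} .\label{nsr}
\end{align}
The leading terms are those of pole inflation with a pole of order $2+2p$~\cite{pole,Tpole}.
The scalar amplitude $A_{\rm s}=2.1\times10^{-9}$ fixes $X_0=X_*+\delta_*$ through
\begin{align}
\mu^2e^{2X_*}u_1(X_*)\simeq\frac{3\pi^2}{2}A_{\rm s}r .\label{amp}
\end{align}

Table~\ref{tab} evaluates these formulae for $\mu=m_0=1$~TeV.
All its entries satisfy Eq.~\eqref{cond}.
Raising both masses by a factor of ten lowers $X_0$ by only $2.2$, so no particular SUSY scale is required.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
\hline
$p$ & $\delta_*$ & $X_0$ & $n_{\rm s}$ & $r$\\
\hline
$0$ & 0.017 & 20.2 & 0.963 & 0.005\\
$1/4$ & 0.051 & 20.6 & 0.968 & 0.010\\
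$1/2$ & 0.093 & 20.8 & 0.971 & 0.014\\
$1$ & 0.18 & 21.0 & 0.973 & 0.018\\
\hline
\end{tabular}
\caption{Values of Eqs.~\eqref{nsr} and \eqref{amp} for $\mu=m_0=1$~TeV, $c=3$, $\ell=1$ and $N=55$. In all cases $A\simeq2.09$.}\label{tab}
\end{table}

The measured spectral index is $0.9649\pm0.0042$ from Planck~\cite{Planck}, $0.9709\pm0.0038$ from Planck and ACT~\cite{ACT}, and $0.9728\pm0.0027$ when SPT and DESI are added~\cite{SPT}.
The case $p=1/2$ lies within $1.5\sigma$ of the first value and within $1\sigma$ of the other two.
All entries obey the bound $r<0.036$~\cite{BK}.

As a benchmark we take $p=1/2$, $a=\zeta=100$ and $\zeta_S=10^6$.
Then $H_{\rm inf}\simeq3\times10^{13}$~GeV, $m_s\simeq70H_{\rm inf}$, $m_S\simeq60H_{\rm inf}$ and $\sqrt P\simeq0.07$.
On the plateau,
\begin{align}
s\simeq-\frac{c^2-1}{6c\zeta}\simeq-0.004,\qquad S\simeq-\frac{(c^2-2)Y}{\sqrt3\beta\zeta_S}\simeq-9\times10^{-5},
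\end{align}
so both $3\zeta s^2$ and $\zeta_S|S|^2$ are below $10^{-2}$.
By Eq.~\eqref{Vs}, the correction in Eq.~\eqref{valley} stays near 1\% until inflation ends at $q\simeq1$.
The $F$-term of $S$ supplies only a fraction $3\beta^2/u_1\simeq10^{-3}$ of the vacuum energy.

\subsection{Radiative corrections}

The top Yukawa and gauge couplings break the shift symmetry of $\Phi$, but only through functions that are regular at $X=X_0$.
To see this, use the variables $(\Phi,\xi^A,Q_i,S)$.
The Lagrangian depends on ${\rm Im}\,\Phi$ only through $X(\Phi)$ and its derivatives.
By Eq.~\eqref{inv}, every mass and vertex is analytic in $(\delta,\nu)$ and independent of $\nu$ at $\delta=0$.
The shift symmetry therefore becomes exact as $\delta\to0$, with all the couplings present.
It has no gauge anomaly, since it acts only on the neutral field $\Phi$.

The same analyticity holds for each diagram of the Wilsonian effective action, provided that the regulator also depends on ${\rm Im}\,\Phi$ only through regular functions of $X$.
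This is the argument of Ref.~\cite{KL}, applied to our model.
As long as the transverse minimum stays non-degenerate, the implicit function theorem gives
\begin{align}
V_{\rm valley}=\tilde V_0\left[1-\tilde A\delta+o(\delta)\right],
\end{align}
and the kinetic coefficient of $\chi$ is a constant plus $\mathcal O(\delta)$.
At any order of perturbation theory, the leading behavior changes only through the values of $V_0$, $A$ and $\ell$.
The $1/N$ term of $n_{\rm s}$ is unchanged.
The argument also covers small additional gauge invariant terms in $K$ or $W$ that are regular at $X_0$, such as those generating non-universal soft masses.

It remains to estimate the changes of $V_0$ and $A$.
For masses well below the Planck scale, the heavy multiplets give the one-loop K\"ahler potential~\cite{loopK}
\begin{align}
\Delta K=\frac1{16\pi^2}\left[\sum_{V=W^\pm,Z}M_V^2\left(\ln\frac{M_V^2}{\Lambda^2}-1\right)-\sum_fN_fM_f^2\left(\ln\frac{M_f^2}{\Lambda^2}-1\right)\right],
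\end{align}
where $N_f$ counts colors.
Power divergences are absorbed into the tree-level functions.
At fixed couplings and cutoff $\Lambda$, Eq.~\eqref{M} and $dP/d|X|=\mathcal D^{-2}$ give
\begin{align}
\frac{\Delta V_0}{V_0}\simeq\Delta K,\qquad
\Delta A\simeq\frac1{16\pi^2\mathcal D^2}\left[\sum_Vg_V^2\ln\frac{M_V^2}{\Lambda^2}-\sum_fN_fy_f^2\ln\frac{M_f^2}{\Lambda^2}\right].
\end{align}
For the benchmark, $P/(16\pi^2)\simeq3\times10^{-5}$ and $\mathcal D\simeq4\times10^3$.
Thus $\Delta K\sim10^{-4}$, and $\Delta A$ is far smaller.
Even if the cutoff or the couplings varied with $X$ as fast as $e^K$, the shift $\Delta A$ would only be of order $\Delta K$.
Among the remaining fields, $s$ and $S$ are the heaviest.
Their relative contribution to the potential is $(m_s^4+2m_S^4)/(64\pi^2V)\sim5\times10^{-6}$ times a logarithm.

The large value of $K$ also shifts the gauge couplings through the rescaling anomalies.
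The one-loop shift is $4\pi\Delta\alpha^{-1}=[\sum_rT(r)-T({\rm adj})]K-2\sum_rT(r)\ln Z_r$, where $T$ is the Dynkin index~\cite{KapLouis}.
With the matter metric of Eq.~\eqref{K} and $Z\simeq1/\mathcal D$ for the doublets, the benchmark gives
\begin{align}
\Delta\alpha_{1,2,3}^{-1}\simeq\frac1{4\pi}\left[\left(\tfrac35,-1,-3\right)K-\left(\tfrac{24}5,4,6\right)\ln\mathcal D\right]\simeq(-1,-6,-14).
\end{align}
Since $\alpha_i^{-1}\simeq25$ at these scales in the MSSM, all three couplings remain perturbative.

\subsection{Other K\"ahler potentials}

Equation~\eqref{V} uses only $k(0)=0$, $k'(0)=c$ and $k''(0)=1$.
It therefore also holds, with $c^2=n$, for the logarithmic function $k=-n\ln(1+s/\sqrt n+\zeta s^4/n^2)$ of Ref.~\cite{Terada}.
The same is true of the condition~\eqref{cond} and of the bounds on the heavy Higgs and sfermion masses.

For moderate $\zeta$, the expansion~\eqref{valley} loses accuracy well after inflation, when $q\gg1$, and the phase of $X$ can then move.
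There is a variant that needs no expansion in $1/\zeta$.
For $c=0$, the Higgs and hidden sectors are invariant under $(X,S)\to(\bar X,\bar S)$, which reverses the sign of $s$.
The truncation to real $X$ is then exact, even for $\zeta=0$.
In this variant the energy of the plateau comes from the $F$-term of $S$, as in Ref.~\cite{MS}.

Take $b\equiv-\beta\geq X_0+1$ and large $\zeta_S$.
Equation~\eqref{V} becomes
\begin{align}
V=\mu^2e^{2X}(w+v),\qquad w=3b^2-3(b-X)^2,\qquad v=2X(1-\theta)(b-1-X)^2 .
\end{align}
Both $w$ and $w'$ are positive.
Equation~\eqref{thetap} and $b-1-X\geq\delta$ give $v'/v\geq-2(2+p)/\delta$, so
\begin{align}
\frac{V'}{2\mu^2e^{2X}}>w-v\,\frac{2+p-\delta}{\delta}.
\end{align}
This is positive for $\delta\geq2+p$.
For smaller $\delta$ we use $v\leq q^2(b-X)^2$ and $b-X<b-X_0+2+p$.
The potential is then monotonic on the whole interval if
\begin{align}
3b^2\geq\left(3+\frac{C_p}{\ell^2}\right)(b-X_0+2+p)^2,\qquad C_p=\max_{\delta>0}\,\delta^{1+2p}(2+p-\delta).
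\end{align}
For $p=1/2$, $\ell=1$ and $X_0=21$, the conditions hold for $22\leq|m_0/\mu|\leq74$.
This corresponds to a TeV Higgsino with scalars of some tens of TeV.

On the plateau, $V=e^{s^2/2}(V_0+m_{3/2}^2s^2)$ for $\zeta=0$, with $m_{3/2}$ evaluated at $s=0$.
Hence $m_s^2=2V_0+4m_{3/2}^2>6H_{\rm inf}^2$.
Equation~\eqref{mtau} still applies, and Eq.~\eqref{sferm} with $F=0$ bounds the squared sfermion masses below by $V_0$.
The predictions are again given by Eq.~\eqref{nsr}, now with $2<A<2+1/X_0$.
Any homogeneous solution on this trajectory with energy density below $V_0$ loses energy by Hubble friction and settles at the origin.

\section{Conclusions}

The MSSM Higgs doublets can drive large field inflation with no stabilizer field, no higher Higgs operators in the superpotential, and no increase of $\mu$ or the soft masses.
A singularity of $J$ at $H_uH_d\simeq21$ turns the factor $e^K$ into a large constant, which bridges the gap between the TeV scale and the inflationary scale.
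The potential~\eqref{V} includes the soft terms and is monotonic under the condition~\eqref{cond}.
The other Higgs bosons, the sfermions and the SUSY breaking field are stable during inflation.
Since the Higgs field approaches a constant on the plateau, its large gauge and Yukawa couplings do not spoil the flatness.

The form of the K\"ahler potential is an assumption, as in earlier models of this type.
In particular, its singular dependence on the Higgs fields must enter only through $J+\bar J$, and the matter metric must grow with $e^{K_H}$.
We have not derived these properties from an ultraviolet theory.
We have also left aside reheating, which determines $N$, and a fit of the low energy spectrum, including the CP phase induced by $cJ'(0)$.
The tensor-to-scalar ratio depends on $\ell$.
For $\ell\sim1$ it is of order $10^{-2}$, within reach of planned polarization experiments.

\end{document}
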